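\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{{\mathbb{T}^1}}
\newcommand{\hS}{{\hat S}}
\newcommand{\mac}{{\mu_{\rm ac}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of the stability index formula]{A short proof of the stability index formula for chaotically driven concave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For skew products with concave fibre maps $x\mapsto\hat g(\theta)h(x)$ over a hyperbolic base, Keller expressed the stability index of the global attractor at each regular point of the base line through two local exponents and the positive zero $s_*$ of a pressure function. We give a short proof of this theorem, including the tail estimate for the invariant graph on which it rests. The fibre maps are compared with truncated linear maps, and the lower tail bound is read off from one truncated moment. No distortion theory in the fibres, spectral theory or large deviations theorem is needed. One computation gives both signs of the index, and also the borderline case between them.
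\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
When a concave interval map fixing $0$ is multiplied by a chaotically varying factor, the line $x=0$ may repel over typical driving orbits and attract over exceptional ones. The invariant graph that bounds the global attractor is then positive almost everywhere, but comes arbitrarily close to zero. The stability index of Podvigina and Ashwin \cite{PA} measures how much of a small neighbourhood of a given point the attractor occupies. Keller \cite{K14} determined this index at all regular points of the line $x=0$.

His proof uses an inductive distortion estimate for compositions of fibre maps and a resulting estimate for the distortion of areas. It also uses the spectral decomposition of weighted transfer operators, the large deviations theorem of Plachky and Steinebach \cite{PS}, and separate arguments for the two signs of the index. Distortion estimates and large deviations are again the tools in \cite{K17}, which deals with intermingled basins. Affine fibre maps are treated by thermodynamic formalism in \cite{WW}.

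The purpose of this note is to derive the formula from two elementary lemmas, one for the fibre and one for the base. We keep the plan of \cite{K14}, which is to find the global distribution of the graph first and to rescale afterwards. Our upper tail bound is the union bound used there, which comes from queueing theory \cite{GW}. The fibre lemma is a multiplicative form of the solution of Lindley's recursion \cite{Li,Lo}; comparisons of nonlinear random iterations with such recursions appear, for instance, in \cite{Al}. The lower tail bound compares moments of the two sides of an invariance equation, an idea familiar from Goldie's work \cite{Go}, but we need no renewal theory.

\subsection{The setting}
Let $I=[0,a]$, and let $h:I\to[0,\infty)$ be strictly increasing, concave and $C^{1+}$ (that is, with H\"older derivative), with $h(0)=0$ and $h'(0)=1$. Given an invertible bi-measurable map $\hS:\Theta\to\Theta$ and a positive measurable function $\hat g$, consider the map
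\[
F:\Theta\times I\to\Theta\times I,\qquad F(\theta,x)=(\hS\theta,\hat g(\theta)h(x)).
\]
The three hypotheses below are those of \cite{K14}. We write $m$ for normalized Lebesgue measure on the circle $\T$.

\begin{hypothesis}\label{h:1}
There are a measurable map $\Pi:\Theta\to\T$ and a mixing Markov map $S:\T\to\T$, with finitely many expanding $C^{1+}$ branches, such that $\Pi\circ\hS^{-1}=S\circ\Pi$.
\end{hypothesis}

Let $\mathcal U_n(v)$ be the set of interval neighbourhoods of $v$ that $S^n$ maps diffeomorphically onto their images, and let $\mac$ be the absolutely continuous invariant probability of $S$.

\begin{hypothesis}\label{h:2}
We have $\hat g=g\circ\Pi$ for a measurable $g:\T\to(0,\infty)$ with $g\,h(a)\le a$. The products $g_n=\prod_{i=1}^n g\circ S^i$ satisfy, for some constant $D$,
\begin{equation}\label{eq:dist-g}
D^{-1}\le g_n(t)/g_n(v)\le D\qquad(n\ge1,\ v\in\T,\ t\in U\in\mathcal U_n(v)).
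\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{h:3}
$\int\log g\,d\mac>0$, whereas $\int\log g\,d\mu_-<0$ for some $S$-invariant probability $\mu_-$.
\end{hypothesis}

\begin{example}
If $\hS$ is a baker map and $\Pi$ is the projection to its contracting coordinate, then $S$ has two full affine branches. Condition \eqref{eq:dist-g} holds whenever $\log g$ is H\"older continuous. A typical choice of $h$ is $\arctan$.
\end{example}

We use the following textbook properties of $S$. The derivative $|S'|$ is bounded away from $0$ and $\infty$, and $|(S^n)'|$ grows exponentially. The bound \eqref{eq:dist-g} also holds for $|(S^n)'|$ in place of $g_n$, if $D$ is large enough. Integration over $U$ then gives
\begin{equation}\label{eq:dist-S}
D^{-1}|S^nU|\le|U|\,|(S^n)'(v)|\le D\qquad(U\in\mathcal U_n(v)).
\end{equation}
The open $n$-cylinders $Z$ of the Markov partition cover $\T$ up to a finite set, and each $S^nZ$ contains a Markov interval. Finally, for each $\Delta>0$ there is $p\ge1$ such that
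\begin{equation}\label{eq:cover}
\T\setminus S^pJ\ \text{ is finite for every interval $J$ with $|J|\ge\Delta$.}
\end{equation}
Indeed, $J$ contains a cylinder of a rank that depends only on $\Delta$, and $S$ is mixing. Note also that $\log g$ is bounded, by \eqref{eq:dist-g} with $n=1$.

For $t\in\T$ define maps $f_{n,t}:I\to I$ by
\[
f_{1,t}(x)=g(St)h(x),\qquad f_{n+1,t}=f_{n,t}\circ f_{1,S^nt}.
\]
Thus $f_{n,\Pi\theta}$ is the fibre map of $F^n$ over $\hS^{-n}\theta$. By monotonicity, $f_{n,t}(a)$ decreases to a limit $\varphi(t)$. The global attractor of $F$ is the set $\{(\theta,x):0\le x\le\varphi(\Pi\theta)\}$. Letting $k\to\infty$ in $f_{n+k,t}(a)=f_{n,t}(f_{k,S^nt}(a))$ gives the invariance equation
\begin{equation}\label{eq:inv}
\varphi(t)=f_{n,t}(\varphi(S^nt))\qquad(n\ge1,\ t\in\T).
\end{equation}

\section{Main results}
Hypotheses \ref{h:1}--\ref{h:3} are in force from now on.

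\subsection{Global scaling}
Let $\psi(s)$ be the pressure of the potential $-\log|S'|-s\log g$:
\begin{equation}\label{eq:psi}
\psi(s)=\lim_{n\to\infty}\frac1n\log\sum_{Z}\sup_Z\frac{g_n^{-s}}{|(S^n)'|}
=\lim_{n\to\infty}\frac1n\log\int g_n^{-s}\,dm .
\end{equation}
The sum runs over the $n$-cylinders, and the two limits agree by \eqref{eq:dist-g} and \eqref{eq:dist-S}. The function $\psi$ is convex and $\psi(0)=0$. As in \cite{K14}, $s_*$ denotes its unique positive zero. Hypothesis~\ref{h:3} serves only to make this definition possible, through the standard facts that $\psi'(0)=-\int\log g\,d\mac<0$ and that $\psi(s)\to\infty$ as $s\to\infty$ by the variational principle \cite{PP}. By convexity,
\begin{equation}\label{eq:sign}
\psi<0\ \text{ on }(0,s_*)\qquad\text{and}\qquad\psi>0\ \text{ on }(s_*,\infty).
\end{equation}
We shall use nothing about $\psi$ beyond \eqref{eq:psi} and \eqref{eq:sign}.

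\begin{theorem}\label{t:tail}
$\displaystyle\lim_{\epsilon\to0}\frac{\log m\{\varphi<\epsilon\}}{\log\epsilon}=s_*$.
\end{theorem}

For $\epsilon>0$ put
\[
\chi_\epsilon=\min\{1,\varphi/\epsilon\}\qquad\text{and}\qquad\Xi_\epsilon=\int\chi_\epsilon\,dm .
\]

\begin{theorem}\label{t:global}
$\displaystyle\lim_{\epsilon\to0}\frac{\log\Xi_\epsilon}{\log\epsilon}=0$\quad and\quad
$\displaystyle\lim_{\epsilon\to0}\frac{\log(1-\Xi_\epsilon)}{\log\epsilon}=s_*$.
\end{theorem}

Both theorems are proved in Section~\ref{s:global}.

\subsection{Local scaling}
Let $U_\epsilon(v)=(v-\epsilon,v+\epsilon)$. The proportion of the box $U_\epsilon(v)\times[0,\epsilon]$ that lies below the graph of $\varphi$ is
\[
\Sigma_\epsilon(v)=\frac1{2\epsilon}\int_{U_\epsilon(v)}\chi_\epsilon\,dm .
\]
The \emph{stability index} at $v$ is $\sigma_+(v)-\sigma_-(v)$, where
\[
\sigma_-(v)=\lim_{\epsilon\to0}\frac{\log\Sigma_\epsilon(v)}{\log\epsilon},\qquad
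\sigma_+(v)=\lim_{\epsilon\to0}\frac{\log(1-\Sigma_\epsilon(v))}{\log\epsilon}.
\]
A point $v$ is \emph{regular} if the limits
\begin{equation}\label{eq:reg1}
\Gamma(v)=\lim_{n\to\infty}\frac1n\log g_n(v),\qquad
\Lambda(v)=\lim_{n\to\infty}\frac1n\log|(S^n)'(v)|
\end{equation}
exist, and if there are integers $n_1<n_2<\dots$ and radii $\epsilon_1\ge\epsilon_2\ge\dots$ with
\begin{equation}\label{eq:reg2}
U_{\epsilon_k}(v)\in\mathcal U_{n_k}(v),\qquad
\frac{n_k}{n_{k+1}}\to1,\qquad
\Delta:=\inf_k|S^{n_k}U_{\epsilon_k}(v)|>0 .
\end{equation}
Since $S$ is expanding, $\Lambda(v)>0$. The main theorem is proved in Section~\ref{s:local}.

\begin{theorem}\label{t:main}
At every regular point $v$ the limits $\sigma_\pm(v)$ exist, and they are as follows.
\begin{enumerate}
\item If $\Gamma(v)+\Lambda(v)\ge0$, then
\[
\sigma_+(v)=\frac{\Gamma(v)+\Lambda(v)}{\Lambda(v)}\,s_*\qquad\text{and}\qquad\sigma_-(v)=0 .
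\]
\item If $\Gamma(v)+\Lambda(v)\le0$, then
\[
\sigma_-(v)=-\frac{\Gamma(v)+\Lambda(v)}{\Lambda(v)}\qquad\text{and}\qquad\sigma_+(v)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1--3 of \cite{K14}, in the numbering of the arXiv version, with the case $\Gamma(v)+\Lambda(v)=0$ added. The version for Anosov diffeomorphisms is deduced there from these three theorems, and we do not repeat that deduction.
\end{remark}

\begin{remark}
Our proof uses only that $h$ is continuous and nondecreasing, that $h(x)\le x$, and that $h(x)/x\to1$ as $x\to0$. It therefore needs neither concavity nor smoothness, nor any regularity of $g$ beyond \eqref{eq:dist-g}.
\end{remark}

\section{Two elementary estimates}

\subsection{The fibre}
We bound $h$ from below by a truncated linear map. Compositions of such maps can be computed explicitly.

\begin{lemma}\label{l:fibre}
For each $\delta>0$ there is $c\in(0,a]$ such that, for all $n\ge1$, $t\in\T$ and $x\in I$,
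\[
\min\Big\{e^{-n\delta}g_n(t)\,x,\ \ c\min_{1\le j\le n}e^{-j\delta}g_j(t)\Big\}
\le f_{n,t}(x)\le g_n(t)\,x .
\]
\end{lemma}

\begin{proof}
Choose $c$ so that $h(x)\ge e^{-\delta}x$ on $[0,c]$. As $h$ is monotone,
\[
e^{-\delta}\min\{x,c\}\le h(x)\le x\qquad(x\in I),
\]
which gives the case $n=1$. For the inductive step write $f_{n+1,t}(x)=f_{n,t}(y)$ with $y=g(S^{n+1}t)h(x)$, and insert
\[
e^{-\delta}g_{n+1}(t)\min\{x,c\}\le g_n(t)\,y\le g_{n+1}(t)\,x
\]
into the bounds for $f_{n,t}(y)$.
\end{proof}

In particular, \eqref{eq:inv} yields
\begin{equation}\label{eq:sub}
\varphi\le g_n\cdot\varphi\circ S^n\qquad(n\ge1).
\end{equation}

\subsection{The base}
Once an interval has grown to a definite size, a few more iterates spread it over the circle with bounded density.

\begin{lemma}\label{l:base}
For each $\Delta>0$ there are $p,C\ge1$ with the following property. If $S^n$ maps an open interval $U$ diffeomorphically onto an interval of length at least $\Delta$, then for every measurable $u\ge0$
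\[
C^{-1}\int u\,dm\le\frac1{|U|}\int_U u\circ S^{n+p}\,dm\le C\int u\,dm .
\]
\end{lemma}

\begin{proof}
Take $p$ from \eqref{eq:cover}. By a change of variables the middle term equals $\int uw\,dm$, where
\[
w(y)=\sum_{t\in U,\ S^{n+p}t=y}\frac1{|U|\,|(S^{n+p})'(t)|}\,.
\]
For almost every $y$ this sum has at least one term, and at most as many terms as $S^p$ has branches. By \eqref{eq:dist-S} and the bounds on $|S'|$, each term lies between two positive constants that do not depend on $n$ or $U$.
\end{proof}

\section{The distribution of $\varphi$: Proofs}\label{s:global}

\subsection{Proof of Theorem \ref{t:tail}}
Write $E_\epsilon=\{\varphi<\epsilon\}$. It suffices to show that $m(E_\epsilon)=O(\epsilon^s)$ for $0<s<s_*$, and that $\epsilon^s=O(m(E_\epsilon))$ for $s>s_*$.

\smallskip
\noindent\emph{The upper bound.}
Let $0<s<s_*$, and choose $\delta>0$ with $\psi(s)+s\delta<0$. If $t\in E_\epsilon$, then $f_{n,t}(a)<\epsilon$ for some $n$. Since $c\le a$, Lemma~\ref{l:fibre} shows that $ce^{-j\delta}g_j(t)<\epsilon$ for some $j\ge1$. Markov's inequality gives
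\[
m(E_\epsilon)\le\Big(\frac\epsilon c\Big)^s\sum_{j\ge1}e^{js\delta}\int g_j^{-s}\,dm ,
\]
and the series converges by \eqref{eq:psi}. In particular, $\varphi>0$ almost everywhere.

\smallskip
\noindent\emph{The lower bound.}
Let $s>s_*$. We first find one integer $n$ such that
\begin{equation}\label{eq:double}
\int g_n^{-s}\cdot u\circ S^n\,dm\ge2\int u\,dm\qquad\text{for all measurable }u\ge0 .
\end{equation}
Take $p$ and $C$ from Lemma~\ref{l:base}, with $\Delta$ the length of the shortest Markov interval. On an $\ell$-cylinder $Z$ we have $g_{\ell+p}\le K\inf_Zg_\ell$, where $K=D(\sup g)^p$. Applying the lemma to each $Z$ and summing, we obtain
\[
\int g_{\ell+p}^{-s}\cdot u\circ S^{\ell+p}\,dm\ge C^{-1}K^{-s}\int g_\ell^{-s}\,dm\int u\,dm .
\]
As $\psi(s)>0$, the integral $\int g_\ell^{-s}\,dm$ tends to infinity with $\ell$. So \eqref{eq:double} holds for $n=\ell+p$ with $\ell$ large.

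Fix this $n$ and put $\gamma=\inf g_n>0$. Let $u=\varphi^{-s}$ outside $E_\epsilon$ and $u=0$ on $E_\epsilon$, so that $0\le u\le\epsilon^{-s}$. Outside $E_\epsilon$ we have $g_n^{-s}\cdot u\circ S^n\le\varphi^{-s}=u$ by \eqref{eq:sub}. On $E_\epsilon$ we have $g_n^{-s}\cdot u\circ S^n\le(\gamma\epsilon)^{-s}$. Hence \eqref{eq:double} gives
\[
2\int u\,dm\le\int u\,dm+(\gamma\epsilon)^{-s}m(E_\epsilon).
\]
The integral is finite, and it is at least $a^{-s}(1-m(E_\epsilon))$ because $\varphi\le a$. Therefore
\[
m(E_\epsilon)\ge(\gamma\epsilon/a)^s\,(1-m(E_\epsilon)),
\]
and the last factor tends to $1$ by the upper bound.\qed

\subsection{Proof of Theorem \ref{t:global}}
We have $\frac12m(E_{\epsilon/2})\le1-\Xi_\epsilon\le m(E_\epsilon)$. By Theorem~\ref{t:tail} this gives the second limit. It also shows that $\Xi_\epsilon\to1$, which gives the first.\qed

\section{The stability index: Proof of Theorem \ref{t:main}}\label{s:local}

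Fix a regular point $v$, omit it from the notation, and put $\kappa=\Gamma+\Lambda$. Take $p$ and $C$ from Lemma~\ref{l:base} for the number $\Delta$ in \eqref{eq:reg2}. Write $n=n_k+p$ and $U=U_{\epsilon_k}$. All terms $o(n)$ refer to $k\to\infty$ and are uniform on $U$.

\smallskip
\noindent\emph{1. The scales.} We have
\begin{equation}\label{eq:scales}
\epsilon_k=e^{-n\Lambda+o(n)}\qquad\text{and}\qquad
g_j=e^{j\Gamma+o(n)}\ \text{ on $U$, uniformly in }1\le j\le n .
\end{equation}
The first relation follows from \eqref{eq:dist-S}, \eqref{eq:reg1} and \eqref{eq:reg2}. The second holds for $j=n_1,\dots,n_k$ by \eqref{eq:dist-g} and \eqref{eq:reg1}, because the intervals $U_{\epsilon_l}$ are nested. Every other $j\le n$ is within $o(n)$ of one of these indices, and $\log g$ is bounded.

\smallskip
\noindent\emph{2. Comparison with the global quantities.}
Fix $\delta\in(0,\Lambda/2)$ with $\kappa\pm2\delta\ne0$. By \eqref{eq:inv}, Lemma~\ref{l:fibre} and \eqref{eq:scales}, we have on $U$
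\[
e^{-n\delta+o(n)}\min\{e^{n\Gamma}\varphi\circ S^n,\ 1,\ e^{n\Gamma}\}
\le\varphi\le e^{n\Gamma+o(n)}\varphi\circ S^n .
\]
The third entry of the minimum is at least $a^{-1}$ times the first, so it can be dropped at the cost of a constant factor. Divide by $\epsilon_k$ and put $\eta_\pm=e^{-n(\kappa\pm2\delta)}$. For large $k$ this gives
\[
\min\Big\{\frac{\varphi\circ S^n}{\eta_-},\ e^{n(\Lambda-2\delta)}\Big\}
\le\frac{\varphi}{\epsilon_k}\le\frac{\varphi\circ S^n}{\eta_+}\qquad\text{on }U .
\]
Since $\Lambda>2\delta$, truncation at $1$ yields
\[
\chi_{\eta_-}\circ S^n\le\chi_{\epsilon_k}\le\chi_{\eta_+}\circ S^n\qquad\text{on }U .
\]
Average over $U$, and apply Lemma~\ref{l:base} to $\chi_{\eta_\pm}$ and to $1-\chi_{\eta_\pm}$. The result is
\begin{equation}\label{eq:compare}
C^{-1}\Xi_{\eta_-}\le\Sigma_{\epsilon_k}\le C\,\Xi_{\eta_+},\qquad
C^{-1}(1-\Xi_{\eta_+})\le1-\Sigma_{\epsilon_k}\le C\,(1-\Xi_{\eta_-}).
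\end{equation}

\smallskip
\noindent\emph{3. The limits.}
Write $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$. For each fixed $y\ne0$,
\[
\frac1n\log\Xi_{e^{-ny}}\to-y^-\qquad\text{and}\qquad
\frac1n\log(1-\Xi_{e^{-ny}})\to-s_*y^+ .
\]
For $y>0$ this is Theorem~\ref{t:global}. For $y<0$ it holds because $\Xi_\eta=\eta^{-1}\int\varphi\,dm$ when $\eta\ge a$, and $\int\varphi\,dm>0$. Use these limits with $y=\kappa\pm2\delta$ in \eqref{eq:compare}, and then let $\delta\to0$. We get
\[
\log\Sigma_{\epsilon_k}=-n\kappa^-+o(n),\qquad
\log(1-\Sigma_{\epsilon_k})=-ns_*\kappa^++o(n).
\]

It remains to pass to all radii. For $\epsilon\in[\epsilon_{k+1},\epsilon_k]$ we have $\log\epsilon=-n\Lambda+o(n)$, since $n_k/n_{k+1}\to1$. Moreover,
\[
2\epsilon^2\Sigma_\epsilon=\int_{U_\epsilon}\min\{\varphi,\epsilon\}\,dm\qquad\text{and}\qquad
2\epsilon^2(1-\Sigma_\epsilon)=\int_{U_\epsilon}(\epsilon-\varphi)^+\,dm
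\]
are nondecreasing in $\epsilon$. So the two asymptotic formulas remain valid, uniformly, when $\epsilon_k$ is replaced by such an $\epsilon$. Dividing by $\log\epsilon$ gives
\[
\sigma_-=\frac{\kappa^-}{\Lambda}\qquad\text{and}\qquad\sigma_+=\frac{\kappa^+}{\Lambda}\,s_* ,
\]
which are the two assertions of the theorem.\qed

\begin{thebibliography}{99}

\bibitem{Al} G.~Alsmeyer. On the stationary tail index of iterated random Lipschitz functions. \emph{Stochastic Process. Appl.}, 126:209--233, 2016. arXiv:1409.2663.

\bibitem{GW} P.~W. Glynn and W.~Whitt. Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. \emph{J. Appl. Probab.}, 31A:131--156, 1994.

\bibitem{Go} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem{K14} G.~Keller. Stability index for chaotically driven concave maps. \emph{J. London Math. Soc.}, 89:603--622, 2014. arXiv:1209.2287.

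\bibitem{K17} G.~Keller. Stability index, uncertainty exponent, and thermodynamic formalism for intermingled basins of chaotic attractors. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 10:313--334, 2017. arXiv:1510.00619.

\bibitem{Li} D.~V. Lindley. The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.}, 48:277--289, 1952.

\bibitem{Lo} R.~M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.

\bibitem{PP} W.~Parry and M.~Pollicott. \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}. Ast\'erisque 187--188, 1990.

\bibitem{PS} D.~Plachky and J.~Steinebach. A theorem about probabilities of large deviations with an application to queuing theory. \emph{Period. Math. Hungar.}, 6:343--345, 1975.

\bibitem{PA} O.~Podvigina and P.~Ashwin. On local attraction properties and a stability index for heteroclinic connections. \emph{Nonlinearity}, 24:887--929, 2011.

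\bibitem{WW} C.~P. Walkden and T.~Withers. The stability index for dynamically defined Weierstrass functions. arXiv:1709.02451, 2017.

\end{thebibliography}

\end{document}
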